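\documentclass[leqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,booktabs}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Cd}{\mathbb C^d}
\newcommand{\BMO}{{\rm BMO}}
\newcommand{\VMO}{{\rm VMO}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title[The Garnett--Jones formula under Fourier constraints]
{The Garnett--Jones distance formula for ${\rm BMO}$ fields\\
under differential and Fourier constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine when the Garnett--Jones formula for the distance in $\BMO$ to
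$L^\infty$ survives a linear constraint. Let $L(\xi)\subseteq\Cd$ be a family of
subspaces, smooth and homogeneous of degree zero in $\xi\in\R^n\setminus\{0\}$,
and consider $\BMO$ fields with $\widehat f(\xi)\in L(\xi)$. We prove that the
distance from such fields to the bounded fields with the same constraint is
comparable to their distance to $L^\infty$ if and only if
$$L(\xi)+L(-\xi)\quad\text{does not depend on }\xi .$$
Otherwise some constrained field in $L^\infty+\VMO$ cannot be approximated by
bounded constrained fields. Thus Jones' theorem on the distance to $H^\infty$
extends to monogenic functions, while for every $n\ge2$ its analogues fail for
the Riesz transforms, for gradients of Lipschitz functions, and for
divergence-free fields.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Estimates for the distance from a $\BMO$ function to the bounded functions first
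arose, in one variable, from weighted inequalities for the Hilbert transform. A
theorem of Garnett and Jones \cite{GJ}, valid in every dimension, states that
\begin{equation}\label{eq:GJ}
C^{-1}\varepsilon(f)\le \dist(f,L^\infty)\le C\varepsilon(f),
\qquad f\in\BMO(\R^n),
\end{equation}
where $\dist(f,Y)=\inf_{g\in Y}\|f-g\|_{\BMO}$ and
$$
\varepsilon(f)=\inf\Big\{\varepsilon>0:\ \sup_Q\frac1{|Q|}\int_Q
e^{|f-f_Q|/\varepsilon}\,dx<\infty\Big\}.
$$
Here $Q$ runs over cubes with sides parallel to the axes and $f_Q$ is the mean of
$f$ over $Q$. The formula extends to $\Cd$-valued functions coordinate by
coordinate. In one variable it is compatible with analyticity: by a result of
Jones \cite{Jones}, the distance from a real function $f$ to the bounded functions
with bounded Hilbert transform is comparable to $\varepsilon(f)+\varepsilon(Hf)$.

In several variables one may ask the same question for the Riesz transforms. One
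may also ask whether $\varepsilon(\nabla u)$ measures the distance from $\nabla u$
to the gradients of Lipschitz functions. To our knowledge neither question has
been decided for any $n\ge2$. In this paper we answer both, together with the
corresponding question for every smooth homogeneous constraint.

Let $\Pi(\xi)$, $\xi\in\R^n\setminus\{0\}$, be orthogonal projections in $\Cd$ such
that $\Pi$ is $C^\infty$ and $\Pi(t\xi)=\Pi(\xi)$ for $t>0$. We call the family of
their ranges $L(\xi)$ a \emph{bundle}. Set
\begin{equation}\label{eq:BMOL}
\BMO_L=\big\{f\in\BMO(\R^n;\Cd):\ (\chi(I-\Pi))(D)f=0\ \text{ for all }
\chi\in C_c^\infty(\R^n\setminus\{0\})\big\}
\end{equation}
and $L^\infty_L=L^\infty\cap\BMO_L$. The answer depends only on the condition
\begin{equation}\label{eq:star}\tag{$\star$}
\text{the subspace } M(\xi):=L(\xi)+L(-\xi)\ \text{ is the same for all }\xi\ne0 .
\end{equation}
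Our first main result is the following.

\begin{theorem}\label{teo:main}
For a bundle $L$ the following statements are equivalent.
\begin{enumerate}[(a)]
\item The condition \eqref{eq:star} holds.
\item There is $C>0$ such that whenever $f\in\BMO_L$ and $f=b+\varphi$ with
$b\in L^\infty$, there are $b'\in L^\infty_L$ and $\varphi'\in\BMO_L$ satisfying
$$f=b'+\varphi',\qquad \|b'\|_\infty\le C\|b\|_\infty,\qquad
\|\varphi'\|_{\BMO}\le C\|\varphi\|_{\BMO}.$$
\item There is $C>0$ such that
$C^{-1}\varepsilon(f)\le\dist(f,L^\infty_L)\le C\varepsilon(f)$ for all $f\in\BMO_L$.
\item If $f\in\BMO_L$ and $\varepsilon(f)=0$, then $\dist(f,L^\infty_L)=0$.
\end{enumerate}
\end{theorem}

For $n=1$ the condition \eqref{eq:star} always holds, and we recover Jones'
theorem. In any dimension it holds for
$\Pi(\xi)=\frac12(I+|\xi|^{-1}\sum_j\xi_j\gamma_j)$, where the $\gamma_j$ are
anticommuting Hermitian involutions. This bundle describes the boundary values of
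monogenic functions, that is, of solutions to
$\partial_tU=i\sum_j\gamma_j\partial_jU$ in $\R^{n+1}_+$. On the other hand, if
$L(\xi)=\ker\mathcal A(\xi)$ for a homogeneous differential operator $\mathcal A$
of constant rank, then $L(-\xi)=L(\xi)$, and \eqref{eq:star} holds only in the
trivial case of a constant kernel. Statement (b) says that $(L^\infty_L,\BMO_L)$ is
$K$-closed in $(L^\infty,\BMO)$. Its failure for gradients contrasts with the
$K$-closedness of Sobolev spaces in Lebesgue couples, see DeVore--Scherer
\cite{DS} and Bourgain \cite{Bourgain}.

The necessity of \eqref{eq:star} comes from our second main result. Fix a real
radial function $\chi_0\in C_c^\infty(\{1/2<|\xi|<2\})$ equal to $1$ for
$3/5\le|\xi|\le5/3$, and put
$$\omega(f)=\limsup_{t\to\infty}\|\chi_0(D/t)f\|_\infty .$$
This seminorm is dominated by the $\BMO$ seminorm and vanishes on $\VMO$.

\begin{theorem}\label{teo:counter}
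Assume that a bundle $L$ does not satisfy \eqref{eq:star}. Then there is
$f=b+\varphi\in\BMO_L$, where $b\in L^\infty$ and $\varphi$ is a compactly supported
function in the $\BMO$-closure of $C_c^\infty$, such that
$$\omega(f-g)\ge1\qquad\text{for all } g\in L^\infty_L .$$
\end{theorem}

Let $R_1,\dots,R_n$ be the Riesz transforms, and let
$\|u\|_{\Lambda_*}=\sup_{x,y}|u(x+y)+u(x-y)-2u(x)|/|y|$ be the Zygmund seminorm.

\begin{corollary}\label{coro}
Let $n\ge2$.
\begin{enumerate}[(a)]
\item There is a real $f\in\BMO(\R^n)$ with
$\varepsilon(f)=\varepsilon(R_1f)=\dots=\varepsilon(R_nf)=0$ which is not in the
$\BMO$-closure of $\{g\in L^\infty: R_1g,\dots,R_ng\in L^\infty\}$.
\item There is a real $u\in C_c(\R^n)$ with $\nabla u\in\BMO$ and
$\varepsilon(\nabla u)=0$ such that $\|\nabla u-\nabla U\|_{\BMO}\ge1$ and
$\|u-U\|_{\Lambda_*}\ge1$ for every Lipschitz function $U$.
\item There is a distribution which is the divergence of a bounded field and also
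of a $\VMO$ field, but not of any field in $L^\infty\cap\VMO$.
\end{enumerate}
\end{corollary}

Part (c) should be compared with the theorem of Bourgain and Brezis \cite{BB}: on
the torus, the divergence of a $W^{1,n}$ field is always the divergence of a field
in $L^\infty\cap W^{1,n}$.

The sufficiency of \eqref{eq:star} rests on the idea of Uchiyama \cite{Uchiyama}
that, under a rank condition at antipodal frequencies, it is enough to use values
orthogonal to one arbitrary unit vector. For a bundle of hyperplanes, the equality
$M(\xi)=\Cd$ is the rank condition of Janson \cite{Janson} and Uchiyama, and
Proposition \ref{prop:U} below is a form of Uchiyama's theorem. For general
bundles this condition appears in \cite{AW}. We claim no novelty for that
proposition, but we include a short proof on the $H^1$ side. It telescopes $L^1$
norms along a semigroup, a device also used by Stolyarov \cite{Stolyarov}.

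The new part is the proof of Theorem \ref{teo:counter}. We add rapidly oscillating
waves, alternately in a direction $\xi_j$ close to a fixed direction $\xi_0$ and in
the direction $\xi_0$ itself. The waves of the second kind keep the component of
the field in $M(\xi_0)$ bounded. The remaining component grows by a small amount
$\theta_j$ at the $j$th stage, on a rapidly shrinking set, and so belongs to $\VMO$.
However, a constrained field $w$ can compensate only about $\theta_j\omega(w)$ of
this growth. We detect this with products of Riesz type. Such products and
iterated plane waves are familiar from counterexamples to $L^1$ estimates, see
for instance \cite{Ornstein} and \cite{LN}.

For other recent versions of \eqref{eq:GJ}, without Fourier constraints, see
\cite{NS1,NS2}. Distances in the Zygmund class are studied in \cite{NSG,SSG,DSYYZ}.
Nicolau and Soler i Gibert \cite[Section 7]{NSG} asked for a description of the
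closure of the Lipschitz functions in that class, and an answer on the line is
given in \cite{Bloch}. Corollary \ref{coro}(b) shows that for $n\ge2$ even the
condition $\varepsilon(\nabla u)=0$ does not place $u$ in this closure.

When \eqref{eq:star} fails, we do not obtain a geometric formula for
$\dist(f,L^\infty_L)$. It would be interesting to find one.

\section{Preliminaries}

In this section we fix the notation and list the classical facts that we use. For
details we refer to \cite{FS} and \cite{Stein}.

We write $\langle z,z'\rangle=\sum_i z_i\overline{z_i'}$ for the inner product in
$\Cd$, $\ell(Q)$ for the side-length of a cube, and
$\widehat f(\xi)=\int f(x)e^{-ix\cdot\xi}\,dx$. Elements of $\BMO$ are treated as
functions, with the seminorm $\|f\|_{\BMO}=\sup_Q|Q|^{-1}\int_Q|f-f_Q|$. Each of them
satisfies
$$\|f\|_*:=\int_{\R^n}|f(x)|(1+|x|)^{-n-1}\,dx<\infty .$$
The space $\VMO$ is the closure in $\BMO$ of its uniformly continuous elements.

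\subsection{Multipliers}
If $m\in C_c^\infty(\R^n\setminus\{0\})$ is a scalar or matrix symbol and
$\widehat K=m$, then
\begin{equation}\label{eq:mult}
m(D/t)f(x)=\int_{\R^n}K(z)f(x-z/t)\,dz .
\end{equation}
Since $K$ is a Schwartz function with integral zero, we have
$\|m(D/t)f\|_\infty\le C_m\|f\|_{\BMO}$, and the left side tends to $0$ as $t\to\infty$
if $f$ is uniformly continuous. Hence
\begin{equation}\label{eq:omega}
\omega(f)\le C\|f\|_{\BMO},\qquad \omega(f)=0\ \text{ for } f\in\VMO .
\end{equation}
If $\chi(D)T=0$ for a tempered distribution $T$ and all
$\chi\in C_c^\infty(\R^n\setminus\{0\})$, then $T$ is a polynomial. If moreover
$T\in\BMO$, then $T$ is constant.

\begin{lemma}\label{lem:osc}
Let $m$ be as above, let $B\in C_c^\infty(\R^n;\Cd)$ and $\rho\in C_c^\infty(\R^n)$,
and let $G$ be a smooth $2\pi$-periodic function with mean zero. There is $C>0$ such
that for all $t\ge1$, all unit vectors $\eta\in\R^n$, all $w\in\BMO$, and all cubes
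$Q$,
\begin{enumerate}[(a)]
\item $\big\|m(D/t)(Be^{it\eta\cdot x})-m(\eta)Be^{it\eta\cdot x}\big\|_\infty\le C/t$,
\smallskip
\item $\big|\int (m(D/t)w)\,\rho\, e^{-it\eta\cdot x}dx
-m(\eta)\int w\rho\, e^{-it\eta\cdot x}dx\big|\le C\|w\|_*/t$,
\smallskip
\item $|Q|^{-1}\big|\int_Q\rho(x)G(t\eta\cdot x)\,dx\big|\le C(1+\ell(Q)^{-1})/t$.
\end{enumerate}
\end{lemma}

The elementary proof is given in Appendix \ref{app:A}.

\subsection{The Hardy space}
We use three properties of $H^1=H^1(\R^n;\Cd)$. It has the atomic decomposition,
and its dual is $\BMO$, the pairing being $\int\langle h,f\rangle\,dx$ when $h$ is a
Schwartz function with integral zero (see \cite[Chapters III and IV]{Stein}).
Moreover, $H^1=\dot F^0_{1,2}$ (see \cite{FJ}), so that
\begin{equation}\label{eq:LP}
\|h\|_{H^1}\le C\Big\|\Big(\sum_{t\in2^{\mathbb Z}}|\chi_0(tD)h|^2\Big)^{1/2}\Big\|_1,
\qquad h\in H^1 .
\end{equation}
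Let $p_t$ be the Poisson kernel, $\widehat{p_t}(\xi)=e^{-t|\xi|}$, and write
$h_t=p_t*h$.

\begin{lemma}\label{lem:max}
The function $\mathcal Nh=\sup_{t>0}p_t*|h_t|$ satisfies
$\|\mathcal Nh\|_1\le C\|h\|_{H^1}$.
\end{lemma}

\begin{proof}
By the atomic decomposition, translation, and dilation, we may assume that $h$ is
supported in the unit ball, $|h|\le1$, and $\int h=0$. Then $\mathcal Nh\le1$. Let
$|x|\ge2$. For $t\le1$ we have $p_t*|h_t|(x)\le p_{2t}*|h|(x)\le C|x|^{-n-1}$. For
$t>1$ the cancellation of $h$ gives $|h_t|\le Cp_t/t$, so
$p_t*|h_t|(x)\le Cp_{2t}(x)/t\le C|x|^{-n-1}$.
\end{proof}

\section{Bundles and constrained fields}

\subsection{Examples}\label{sec:examples}
Let $\mathcal A$ be a homogeneous differential operator of positive order with
constant coefficients, whose symbol $\mathcal A(\xi)$ has constant rank for
$\xi\neq0$. The Moore--Penrose inverse $\mathcal A(\xi)^\dagger$ is then smooth, and
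$L(\xi)=\ker\mathcal A(\xi)$ is a bundle with $I-\Pi=\mathcal A^\dagger\mathcal A$. We
claim that
$$\BMO_L=\{f\in\BMO:\mathcal Af=0\}.$$
The inclusion $\supseteq$ is clear. If $f\in\BMO_L$, then $\mathcal Af$ is a
polynomial. So $\mathcal Af=\psi(rD)\mathcal Af$ for all $r>0$, where
$\psi\in C_c^\infty$ equals $1$ near the origin. The right side is
$O(r^{-1}\|f\|_{\BMO})$ as $r\to\infty$, which proves the claim. In particular,
$L(\xi)=\mathbb C\xi$ describes gradients and $L(\xi)=\xi^\perp$ describes
divergence-free fields.

For $L(\xi)=\mathbb C\,(1,-i\xi/|\xi|)\subset\mathbb C^{n+1}$ the space $\BMO_L$ consists
of the fields $(f,R_1f,\dots,R_nf)$, up to additive constants. Here
$M(\xi)=\mathbb C\times\mathbb C\xi$. For $n\ge2$ none of these three bundles
satisfies \eqref{eq:star}.

\subsection{Condition \texorpdfstring{$(\star)$}{(star)}}
The failure of \eqref{eq:star} will be used in the following form.

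\begin{lemma}\label{lem:geom}
Assume that \eqref{eq:star} fails. Then there are unit vectors
$\xi_0,\xi_1,\ldots\in\R^n$, a unit vector $v\perp M(\xi_0)$, unit vectors
$y_j\in L(\xi_j)$, and numbers $\theta_j>0$, $j\ge1$, such that
\begin{equation}\label{eq:theta}
\theta_j\to0,\qquad \sum_{j\ge1}\theta_j=\infty,
\end{equation}
\begin{equation}\label{eq:yv}
|\Pi(\pm\xi_j)v|\le\theta_j,\qquad \langle y_j,v\rangle=\theta_j,\qquad
|(I-P)y_j|\le\sqrt d\,\theta_j,
\end{equation}
where $P$ is the orthogonal projection onto $M(\xi_0)$.
\end{lemma}

\begin{proof}
Necessarily $n\ge2$, so the unit sphere is connected. The dimension of $M(\xi)$ is
the rank of $\Pi(\xi)+\Pi(-\xi)$, hence it is lower semicontinuous. If every $\xi_0$
had a neighborhood in which $M(\xi)\subseteq M(\xi_0)$, then $M$ would be locally
constant, hence constant. Thus there are unit vectors $\xi_j\to\xi_0$ with
$M(\xi_j)\not\subseteq M(\xi_0)$.

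Let $\{e_i\}$ be an orthonormal basis of $M(\xi_0)^\perp$, and let $\theta_j$ be the
largest of the numbers $|\Pi(\pm\xi_j)e_i|$. Then $\theta_j>0$ and $\theta_j\to0$.
Passing to a subsequence and, if necessary, changing the signs of all
$\xi_0,\xi_1,\dots$, we may assume that $\theta_j=|\Pi(\xi_j)v|$ for one fixed basis
vector $v$. Put $y_j=\Pi(\xi_j)v/\theta_j$. Then $\langle y_j,v\rangle=\theta_j$ and
$|\langle y_j,e_i\rangle|=|\langle y_j,\Pi(\xi_j)e_i\rangle|\le\theta_j$, which gives
\eqref{eq:yv}. To obtain \eqref{eq:theta}, repeat the $j$th term
$\lceil1/\theta_j\rceil$ times.
\end{proof}

\subsection{Main lemma}
The next estimate says that, at a high frequency of direction $\eta$, a constrained
field hardly oscillates along vectors which are almost orthogonal to $L(\eta)$.

\begin{lemma}\label{lem:main}
For every $\rho\in C_c^\infty(\R^n)$ there is $C_\rho>0$ such that for all
$w\in\BMO_L$, $t\ge1$, and all unit vectors $\eta\in\R^n$, $v\in\Cd$,
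$$
\Big|\int\langle w,v\rangle\rho\, e^{-it\eta\cdot x}dx\Big|
\le|\Pi(\eta)v|\,\|\rho\|_1\|\chi_0(D/t)w\|_\infty+C_\rho\|w\|_*/t .
$$
\end{lemma}

\begin{proof}
Let $z=\int w\rho\, e^{-it\eta\cdot x}dx\in\Cd$. We apply Lemma \ref{lem:osc}(b) with
$m=\chi_0$ and with $m=\chi_0(I-\Pi)$. In the second case $m(D/t)w=0$ by
\eqref{eq:BMOL}. Therefore
$$|z|\le\|\rho\|_1\|\chi_0(D/t)w\|_\infty+C\|w\|_*/t,\qquad
|(I-\Pi(\eta))z|\le C\|w\|_*/t .$$
It remains to write
$\langle z,v\rangle=\langle z,\Pi(\eta)v\rangle+\langle(I-\Pi(\eta))z,v\rangle$.
\end{proof}

\section{Fefferman--Stein decomposition for bundles}

Throughout this section we assume that $M(\xi)=\Cd$ for all $\xi\ne0$, and we set
$$H^1_\perp=\{h\in H^1:\ \Pi(\xi)\widehat h(\xi)=0\text{ for all }\xi\ne0\}.$$
For a unit vector $\nu\in\Cd$, let $\pi_\nu z=z-(\re\langle z,\nu\rangle)\nu$. This is
the projection onto the real orthogonal complement of $\nu$.

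\begin{lemma}[{cf.\ \cite[Lemma 2.2]{Uchiyama}}]\label{lem:inv}
There is $C>0$ such that for all $h\in H^1_\perp$, $t>0$, $x\in\R^n$, and all unit
vectors $\nu$,
$$|\chi_0(tD)h(x)|\le C\,(p_t*|\pi_\nu h_t|)(x).$$
\end{lemma}

\begin{proof}
By dilation we may take $t=1$. Write $h_1=G+r\nu$, where $G=\pi_\nu h_1$ and $r$ is
real. Since $\Pi\widehat{h_1}=0$, we have
$\langle\widehat G(\xi),\Pi(\xi)\nu\rangle=-\widehat r(\xi)|\Pi(\xi)\nu|^2$. We add to this
the complex conjugate of the same identity at $-\xi$ and use
$\overline{\widehat r(-\xi)}=\widehat r(\xi)$. This gives
$$
\widehat r(\xi)=-\frac{\langle\widehat G(\xi),\Pi(\xi)\nu\rangle
+\overline{\langle\widehat G(-\xi),\Pi(-\xi)\nu\rangle}}
{|\Pi(\xi)\nu|^2+|\Pi(-\xi)\nu|^2}.
$$
The denominator does not vanish, because $M(\xi)=\Cd$. By compactness it is bounded
below uniformly in $\xi$ and $\nu$. Now
$\chi_0\widehat h=\chi_0e^{|\xi|}(\widehat G+\widehat r\nu)$, and
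$\overline{\widehat G(-\xi)}$ is the Fourier transform of $\overline G$. Hence
$\chi_0(D)h=m_\nu(D)G+m_\nu'(D)\overline G$, where the matrix symbols $m_\nu,m'_\nu$
are supported in $\operatorname{supp}\chi_0$ and each of their derivatives is bounded
uniformly in $\nu$. Their kernels are therefore bounded by $Cp_1$.
\end{proof}

\begin{proposition}\label{prop:U}
There is $C>0$ such that $\|h\|_{H^1}\le C\|h\|_1$ for all $h\in H^1_\perp$.
Consequently, every $\varphi\in\BMO(\R^n;\Cd)$ can be written as $\varphi=g+w$ with
$w\in\BMO_L$ and $\|g\|_\infty\le C\|\varphi\|_{\BMO}$.
\end{proposition}

\begin{proof}
Put $\delta_t=p_t*|h_t|-|h_{2t}|$. Since $p_t*h_t=h_{2t}$, we have $\delta_t\ge0$ and
\begin{equation}\label{eq:tele}
\sum_{t\in2^{\mathbb Z}}\int\delta_t\,dx
=\sum_{t\in2^{\mathbb Z}}\big(\|h_t\|_1-\|h_{2t}\|_1\big)\le\|h\|_1 .
\end{equation}
Fix $x$ and $t$, and choose a unit vector $\nu$ with
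$\langle h_{2t}(x),\nu\rangle=|h_{2t}(x)|$. Then
$$\delta_t(x)=\int p_t(x-y)\big(|h_t(y)|-\re\langle h_t(y),\nu\rangle\big)\,dy .$$
For $z\in\Cd$ one has
$|\pi_\nu z|^2=|z|^2-(\re\langle z,\nu\rangle)^2\le2|z|(|z|-\re\langle z,\nu\rangle)$.
So Lemma \ref{lem:inv} and the Cauchy--Schwarz inequality yield
$$|\chi_0(tD)h(x)|^2\le C\,\mathcal Nh(x)\,\delta_t(x).$$
From \eqref{eq:LP}, Lemma \ref{lem:max}, and \eqref{eq:tele} we get
$$\|h\|_{H^1}\le C\int(\mathcal Nh)^{1/2}\Big(\sum_{t\in2^{\mathbb Z}}\delta_t\Big)^{1/2}dx
\le C\|h\|_{H^1}^{1/2}\|h\|_1^{1/2},$$
which proves the first assertion.

It follows that the functional defined by $\varphi$ on $H^1_\perp$ is bounded by
$C\|\varphi\|_{\BMO}\|h\|_1$. By the Hahn--Banach theorem it is represented there by a
function $g$ with $\|g\|_\infty\le C\|\varphi\|_{\BMO}$. Thus $w=\varphi-g$ annihilates
$H^1_\perp$. Take $h$ with
$\widehat h(\xi)=\overline{\chi(\xi)}e^{-ix\cdot\xi}(I-\Pi(\xi))z$, where
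$\chi\in C_c^\infty(\R^n\setminus\{0\})$, $x\in\R^n$, and $z\in\Cd$. We obtain
$\langle z,(\chi(I-\Pi))(D)w(x)\rangle=0$, that is, $w\in\BMO_L$.
\end{proof}

\section{Construction of a field which cannot be approximated}

This section contains the proof of Theorem \ref{teo:counter}. We assume that
\eqref{eq:star} fails and take $\xi_j$, $y_j$, $\theta_j$, $v$, and $P$ from Lemma
\ref{lem:geom}.

\subsection{Auxiliary functions}\label{sec:aux}
Since $P$ takes values in $L(\xi_0)+L(-\xi_0)$, there are linear maps
$T_\pm:\Cd\to L(\pm\xi_0)$ with $T_++T_-=P$ and $T_\pm=T_\pm P$. Let
$\kappa=\|T_+\|+\|T_-\|$ and
$$F(s)=2e^{is}-e^{2is}=1-(1-e^{is})^2,\qquad T(s)=F(s)T_++\overline{F(s)}\,T_- .$$
Then $|F|\le3$, $|F'|\le4$, $|F(s)-1|\le s^2$, and $\|T(s)\|\le3\kappa$. Fix
$0<\sigma\le1/4$ such that $8\kappa\sigma^2\le1$. For $|s|\le2\sigma$ we have
$\re F(s)\ge1/2$ and $\|T(s)-P\|\le1/2$. Consequently,
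\begin{equation}\label{eq:contract}
|z-\alpha T(s)z|\le(1-\alpha/2)|z|\qquad
\text{for } z\in M(\xi_0),\ 0\le\alpha\le1,\ |s|\le2\sigma .
\end{equation}

Fix smooth $2\pi$-periodic functions $a$ and $\beta$ with the following properties on
$[-\pi,\pi]$. The function $a$ satisfies $0\le a\le1$, equals $1$ on
$[-\sigma,\sigma]$, and vanishes outside $[-2\sigma,2\sigma]$. In particular, its mean
is less than $1/2$. The function $\beta$ is non-negative, vanishes outside
$[-\sigma,\sigma]$, and has mean $1$. We write
$$\beta(s)=1+\sum_{l\ne0}\beta_le^{-ils},\qquad C_\beta=\sum_{l\ne0}|\beta_l| .$$

\subsection{Proof of Theorem \ref{teo:counter}}

\begin{proof}
For $j\ge1$ put
$$\eta_{2j-1}=\xi_j,\qquad \eta_{2j}=\xi_0,\qquad
\vartheta_{2j-1}=\theta_j,\qquad \vartheta_{2j}=0 .$$
By \eqref{eq:yv} and the choice of $v$, we have $|\Pi(\pm\eta_k)v|\le\vartheta_k$ for
all $k\ge1$.

Let $A_0\in C_c^\infty(\R^n)$ satisfy $0\le A_0\le1$ and $A_0=1$ on the unit ball. Let
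$\rho_0$ be a smooth probability density supported in that ball, and let $X_0=0$,
$\lambda_0=1$. Given numbers $\lambda_k$, we set $s_k(x)=\lambda_k\eta_k\cdot x$ and
$$A_k=A_{k-1}\,a(s_k),\qquad \rho_k=\rho_{k-1}\,\beta(s_k),\qquad X_k=X_{k-1}+u_k,$$
where
\begin{equation}\label{eq:u}
u_{2j-1}=A_{2j-2}F(s_{2j-1})\,y_j,\qquad u_{2j}=-A_{2j-1}T(s_{2j})X_{2j-1}.
\end{equation}
All these functions are smooth and compactly supported. We shall choose $\lambda_k$
by induction so that, for every $k\ge1$,
\begin{equation}\label{c1}
\lambda_k\ge2\lambda_{k-1},\qquad \lambda_k\ge\|\nabla A_{k-1}\|_\infty,
\end{equation}
\begin{equation}\label{c2}
(A_k)_Q\le\tfrac12(A_{k-1})_Q+2^{-k}\qquad\text{whenever }\ell(Q)\ge1/\lambda_{k-1},
\end{equation}
\begin{equation}\label{c3}
\|\widetilde u_k-u_k\|_\infty\le2^{-k}\qquad\text{for some }\widetilde u_k\in L^\infty_L,
\end{equation}
\begin{equation}\label{c4}
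\Big|\int(\rho_k-\rho_{k-1})\,dx\Big|\le2^{-k-1},\qquad
\Big|\int u_k\rho_i\,dx\Big|\le2^{-k}\quad\text{for }0\le i<k,
\end{equation}
\begin{equation}\label{c5}
\Big|\int\langle w,v\rangle(\rho_k-\rho_{k-1})\,dx\Big|
\le2C_\beta\vartheta_kW_k(w)+2^{-k}\|w\|_*\qquad\text{for all }w\in\BMO_L,
\end{equation}
where $W_k(w)=\sup_{t\ge\lambda_k}\|\chi_0(D/t)w\|_\infty$. Note that \eqref{c4}
implies $1/2\le\int\rho_k\le3/2$.

\medskip
{\bf Step 1: choice of $\lambda_k$, proofs of \eqref{c1}--\eqref{c5}.}
Suppose that $\lambda_0,\dots,\lambda_{k-1}$ have been chosen. Then $A_{k-1}$,
$X_{k-1}$, and $\rho_0,\dots,\rho_{k-1}$ are fixed. We check that each condition holds
for all sufficiently large $\lambda_k$. This is obvious for \eqref{c1}. For
\eqref{c2} we apply Lemma \ref{lem:osc}(c) to $A_{k-1}$, with $G$ equal to $a$ minus
its mean.

By \eqref{eq:u}, the function $u_k$ is a sum of at most four terms
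$Be^{it\eta\cdot x}$. In each of them $t\in\{\lambda_k,2\lambda_k\}$,
$\eta=\pm\eta_k$, and $B\in C_c^\infty$ does not depend on $\lambda_k$ and takes values
in $L(\eta)$. Let $\widetilde u_k$ be the sum of the corresponding functions
$(\chi_0\Pi)(D/t)(Be^{it\eta\cdot x})$. It is a Schwartz function in $L^\infty_L$, and
\eqref{c3} follows from Lemma \ref{lem:osc}(a). The second inequality in \eqref{c4}
follows from the Riemann--Lebesgue lemma.

Finally,
$$\rho_k-\rho_{k-1}=\sum_{l\ne0}\beta_l\,\rho_{k-1}e^{-il\lambda_k\eta_k\cdot x}.$$
The Riemann--Lebesgue lemma gives the first inequality in \eqref{c4}. We apply Lemma
\ref{lem:main} to each term, with $t=|l|\lambda_k$ and $\eta=\pm\eta_k$. Since
$\|\rho_{k-1}\|_1\le2$, we get \eqref{c5} as soon as
$\lambda_k\ge2^kC_\beta C_{\rho_{k-1}}$.

\medskip
{\bf Step 2: the component in $M(\xi_0)$ is bounded.}
We shall prove that
\begin{equation}\label{eq:bounded}
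|PX_k|\le C_1,\qquad |u_k|\le C_1A_{k-1},\qquad\text{where } C_1=9+27\kappa .
\end{equation}
Fix a point $x$, at which all the functions below are evaluated. The sequence $A_k$
is non-increasing. We first show by induction that
\begin{equation}\label{eq:ind}
|PX_{2j}|\le9-3A_{2j}\qquad\text{if } A_{2j}>0 .
\end{equation}
This is clear for $j=0$. Let $j\ge1$ and $A_{2j}>0$. Then $A_{2j-2}>0$ and
$|s_{2j}|\le2\sigma$ modulo $2\pi$. By \eqref{eq:u},
$$PX_{2j}=\big(I-A_{2j-1}T(s_{2j})\big)\big(PX_{2j-2}+A_{2j-2}F(s_{2j-1})Py_j\big).$$
So \eqref{eq:contract} and the induction hypothesis give
\begin{align*}
|PX_{2j}|&\le(1-A_{2j-1}/2)\big(6+3(1-A_{2j-2})\big)+3A_{2j-2}\\
&\le6-3A_{2j-1}+3(1-A_{2j-2})+3A_{2j-2}=9-3A_{2j-1}\le9-3A_{2j},
\end{align*}
which proves \eqref{eq:ind}.

Now, if $A_{2j-2}>0$, then \eqref{eq:ind} and $|u_{2j-1}|\le3A_{2j-2}$ imply
$|PX_{2j-1}|\le9$. Hence $|u_{2j}|\le27\kappa A_{2j-1}$ and $|PX_{2j}|\le C_1$. If
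$A_{2j-2}=0$, then $u_k=0$ for all $k\ge2j-1$. Thus \eqref{eq:bounded} holds.

\medskip
{\bf Step 3: definition of $f$.}
For a cube $Q$, let $q\ge1$ be the least index with $\lambda_q\ell(Q)\ge1$. Then
\eqref{c2} applies to all $k>q$. So every partial sum $S$ of $\sum_{k\ge q}(A_k)_Q$
satisfies $S\le1+S/2+1$, and therefore
\begin{equation}\label{eq:Carleson}
\sum_{k\ge q}(A_{k-1})_Q\le5 .
\end{equation}
Taking a large cube which contains the support of $A_0$, we see from
\eqref{eq:bounded} that $X=\sum_ku_k$ converges absolutely in $L^1$ and almost
everywhere, and that $|PX|\le C_1$. By \eqref{c3} the series
$E=\sum_k(\widetilde u_k-u_k)$ converges uniformly and $|E|\le1$. Put
$$f=\sum_{k\ge1}\widetilde u_k=X+E,\qquad b=PX+E,\qquad \varphi=(I-P)X .$$
Then $f=b+\varphi$, the function $b$ is bounded, and $\varphi$ has compact support.

\medskip
{\bf Step 4: $\varphi$ is in the $\BMO$-closure of $C_c^\infty$.}
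Let $U_k=A_{k-1}F(s_k)$. Since $u_{2j}$ takes values in $M(\xi_0)$,
$$\varphi^J:=\varphi-(I-P)X_{2J}=\sum_{j>J}U_{2j-1}\,(I-P)y_j .$$
We have $|U_k|\le3A_{k-1}$ and, by \eqref{c1}, $|\nabla U_k|\le7\lambda_k$. Let $Q$ be a
cube with center $x_Q$, and let $q$ be as in Step 3. By \eqref{c1} and
\eqref{eq:Carleson},
$$\sup_{x\in Q}\sum_{1\le k<q}|U_k(x)-U_k(x_Q)|
\le7\sqrt n\,\ell(Q)\sum_{1\le k<q}\lambda_k\le14\sqrt n,\qquad
\sum_{k\ge q}\frac1{|Q|}\int_Q|U_k|\le15 .$$
Together with \eqref{eq:yv} and \eqref{eq:theta} this gives
$$\|\varphi^J\|_{\BMO}\le2(14\sqrt n+15)\sqrt d\,\sup_{j>J}\theta_j\to0
\qquad\text{as } J\to\infty .$$
In particular, $f\in\BMO$. The series $\sum_k\widetilde u_k$ converges in
$L^1+L^\infty$ and its terms satisfy the equations in \eqref{eq:BMOL}. Hence
$f\in\BMO_L$.

\medskip
{\bf Step 5: growth of the averages of $f$.}
Let $\Theta_J=\theta_1+\dots+\theta_J$. At a point where $\rho_{2J}\ne0$ we have
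$A_0=\dots=A_{2J}=1$ and $|s_k|\le\sigma$ modulo $2\pi$ for $1\le k\le2J$. Since
$v\perp M(\xi_0)$, at such a point
$$\re\langle X_{2J},v\rangle=\sum_{j\le J}\theta_j\re F(s_{2j-1})\ge\Theta_J/2 .$$
We write $f=X_{2J}+E+\sum_{k>2J}u_k$ and use \eqref{c4} to conclude that
\begin{equation}\label{eq:lower}
\re\int\langle f,v\rangle\rho_{2J}\,dx\ge\Theta_J/4-3 .
\end{equation}

\medskip
{\bf Step 6: completion of the proof.}
Let $g\in L^\infty_L$ and $w=f-g\in\BMO_L$. Then
$$\int\langle f,v\rangle\rho_{2J}=\int\langle g,v\rangle\rho_{2J}
+\int\langle w,v\rangle\rho_0
+\sum_{k=1}^{2J}\int\langle w,v\rangle(\rho_k-\rho_{k-1}).$$
From \eqref{eq:lower} and \eqref{c5} we obtain
$$\frac{\Theta_J}4\le3+2\|g\|_\infty+\int|w|\rho_0\,dx+\|w\|_*
+2C_\beta\sum_{j\le J}\theta_jW_{2j-1}(w).$$
The first four terms on the right are finite and do not depend on $J$. The numbers
$W_k(w)$ are finite and decrease to $\omega(w)$. We divide by $\Theta_J$, which tends
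to infinity by \eqref{eq:theta}, and get $\omega(f-g)\ge1/(8C_\beta)$. Thus
$8C_\beta f$ has all the required properties.
\end{proof}

\section{Proof of the characterization and of its corollary}

\begin{proof}[Proof of Theorem \ref{teo:main}]
(a)$\Rightarrow$(b). Let $f=b+\varphi\in\BMO_L$. If
$\|b\|_\infty\le\|\varphi\|_{\BMO}$, we take $b'=0$ and $\varphi'=f$. Assume the opposite
inequality. Let $P$ now denote the orthogonal projection onto the common value $M$
of $M(\xi)$. Since $I-P=(I-P)(I-\Pi(\xi))$, the function $(I-P)f$ is a constant $c$.
We regard $L$ as a bundle in $M$ and apply Proposition \ref{prop:U} to $P\varphi$. This
gives $P\varphi=g+w$, where $w\in\BMO_L$ and
$\|g\|_\infty+\|w\|_{\BMO}\le C\|\varphi\|_{\BMO}$. Put $\varphi'=w+c$. Then
$b'=f-\varphi'=Pb+g$ belongs to $L^\infty_L$, and both estimates in (b) hold.

(b)$\Rightarrow$(c). By (b), for $f\in\BMO_L$ we have
$\dist(f,L^\infty)\le\dist(f,L^\infty_L)\le C\dist(f,L^\infty)$. It remains to apply
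\eqref{eq:GJ}.

The implication (c)$\Rightarrow$(d) is obvious.

(d)$\Rightarrow$(a). If \eqref{eq:star} fails, let $f$ be the field from Theorem
\ref{teo:counter}. Then $\dist(f,L^\infty)=0$, so $\varepsilon(f)=0$ by \eqref{eq:GJ}.
On the other hand, $\dist(f,L^\infty_L)>0$ by \eqref{eq:omega}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{coro}]
The three bundles from Section \ref{sec:examples} satisfy
$L(-\xi)=\overline{L(\xi)}$, so $\BMO_L$ is closed under complex conjugation. The
quantity $\inf_{g\in L^\infty_L}\omega(f-g)$ is a seminorm. Hence we may replace the
field from Theorem \ref{teo:counter} by twice its real or imaginary part and assume
that it is real. As above, $\varepsilon$ vanishes on this field.

(a) Up to constants, the field has the form $(f,R_1f,\dots,R_nf)$. If $g$ and all
$R_jg$ are bounded, then $(g,R_1g,\dots,R_ng)\in L^\infty_L$. So \eqref{eq:omega} and
the boundedness of $R_j$ on $\BMO$ give $1\le C\|f-g\|_{\BMO}$.

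(b) The field is $\nabla u_0$ for a continuous function $u_0$, and it is bounded
outside a ball. Let $\zeta\in C_c^\infty$ be real and equal to $1$ on that ball, and put
$u=\zeta u_0$. Then $u_0-u$ is Lipschitz. Hence $\varepsilon(\nabla u)=0$, and
$\omega(\nabla V)\ge1$ whenever $V=u-U$ with $U$ Lipschitz. By \eqref{eq:omega},
$\|\nabla V\|_{\BMO}\ge1/C$. The kernel $K$ of $\chi_0(D)$ is even and has integral
zero, so
$$\chi_0(D/t)V(x)=\frac12\int K(z)\big(V(x+z/t)+V(x-z/t)-2V(x)\big)\,dz .$$
Thus $\|\chi_0(D/t)V\|_\infty\le C\|V\|_{\Lambda_*}/t$, and Bernstein's inequality yields
$1\le\omega(\nabla V)\le C\|V\|_{\Lambda_*}$. It remains to multiply $u$ by a constant.

(c) The field $f=b+\varphi$ is divergence-free, so $\mu:=\dv b=\dv(-\varphi)$. Suppose
that $\mu=\dv Y$ with $Y\in L^\infty\cap\VMO$. Then $g=b-Y\in L^\infty_L$ and
$f-g=\varphi+Y\in\VMO$. By \eqref{eq:omega} we get $\omega(f-g)=0$, a contradiction.
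\end{proof}

\appendix

\section{Proof of Lemma \ref{lem:osc}}\label{app:A}

Let $K$ be as in \eqref{eq:mult}, so that $m(\eta)=\int K(z)e^{-i\eta\cdot z}dz$.

{\it Proof of (a).} The difference in question equals
$$e^{it\eta\cdot x}\int K(z)e^{-i\eta\cdot z}\big(B(x-z/t)-B(x)\big)\,dz,$$
which is bounded by $t^{-1}\|\nabla B\|_\infty\int|z||K(z)|\,dz$.

{\it Proof of (b).} After the substitution $x=y+z/t$ the difference becomes
$$\iint K(z)e^{-i\eta\cdot z}\,w(y)e^{-it\eta\cdot y}\big(\rho(y+z/t)-\rho(y)\big)\,dy\,dz .$$
For $t\ge1$ the mean value theorem gives
$$|\rho(y+z/t)-\rho(y)|\le Ct^{-1}(1+|z|)^{n+2}(1+|y|)^{-n-1},$$
and the estimate follows.

{\it Proof of (c).} Let $G_1$ be a periodic primitive of $G$. Choose a coordinate
$\eta^{(i)}$ of $\eta$ with $|\eta^{(i)}|\ge n^{-1/2}$. Then
$G(t\eta\cdot x)=(t\eta^{(i)})^{-1}\partial_i\big(G_1(t\eta\cdot x)\big)$. Integrating by
parts on $Q$, we bound the left side of (c) by
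$$\sqrt n\,t^{-1}\|G_1\|_\infty\big(\|\nabla\rho\|_\infty+2\|\rho\|_\infty/\ell(Q)\big).$$
This completes the proof. \qed

\section{Parameters of the construction}

\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{lll}
\toprule
Parameter & Introduced in & Relations\\
\midrule
$\theta_j$ & Lemma \ref{lem:geom} & $\theta_j=|\Pi(\xi_j)v|\to0$, $\sum_j\theta_j=\infty$\\
$\kappa$ & Section \ref{sec:aux} & $\kappa=\|T_+\|+\|T_-\|$\\
$\sigma$ & Section \ref{sec:aux} & $\sigma\le1/4$, $8\kappa\sigma^2\le1$\\
$C_\beta$ & Section \ref{sec:aux} & depends only on $\beta$\\
$C_1$ & \eqref{eq:bounded} & $C_1=9+27\kappa$\\
$\lambda_k$ & \eqref{c1}--\eqref{c5} & chosen last, by induction on $k$\\
\bottomrule
\end{tabular}
\end{center}

\end{document}
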